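# Antidecuplet magnetic moments in the chiral quark-soliton model beyond first-order SU(3) breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive expressions for the magnetic moments of all spin-1/2 baryons in the chiral quark-soliton model that hold to all orders in the symmetry-breaking Hamiltonian. The moment of $\Theta^+$ is the average of a quadratic polynomial, and lies in a narrow interval whatever its wave function. The position of this interval is set by a parameter $w_2$, which the octet data fix only through a ratio of two $\mathcal O(m_s)$ quantities. First-order analyses therefore miss a term of the order they retain. We compute this term and show that, with the usual truncation in the angular velocity, it contains no undetermined coupling. We find $\mu_{\Theta^+}=-1.18(24)$, $-0.68(24)$ and $-0.07(22)$ n.m. for $\Sigma_{\pi N}=45$, $60$ and $75$ MeV. We also evaluate all ten antidecuplet moments nonperturbatively at the strongest of these three mixings used in the first-order analysis.

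## I. Introduction

The pentaquark $\Theta^+$ predicted by the chiral quark-soliton model [1] remains unconfirmed [2], and a direct formation experiment has been proposed [3]. Its magnetic moment enters photoproduction amplitudes, and its sign can distinguish between models. We assume below that $\Theta^+$ belongs to the antidecuplet and has mass 1540 MeV.

In the *model-independent approach* [4], the soliton fixes the form of the collective operators and the data fix their coefficients. Yang, Kim, Praszałowicz and Goeke [5] applied it at first order in $m_s$. They found $\mu_{\Theta^+}$ between $-1.19$ and $-0.33$ n.m. for $\Sigma_{\pi N}$ between 45 and 75 MeV, but doubted the expansion at the upper end. The later first-order fit of Yang and Kim [6], also used for heavy baryons and narrow nucleon resonances [7], gives the opposite sign, $+0.3$ n.m., when inserted in the same formulae.

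Several tools for going further exist. Yabu and Ando [8] reduced the collective Hamiltonian to one variable. Exact diagonalization has been applied numerically to nonexotic moments [9] and to exotic masses [10]. Higher-order perturbation theory was developed in Refs. [11,12]. Kim, Praszałowicz and Goeke [13] noticed that, at first order, the sum of the octet moments comes entirely from representation mixing.

Here we obtain three results which, to our knowledge, are new:

1. An exact formula for the antidecuplet moments with the full six-parameter operator, and from it a sharp bound on $\mu_{\Theta^+}$.
2. A second-order sum rule for the octet, with a proof that no unknown static coupling enters it.
3. The value of $\mu_{\Theta^+}$ complete at $\mathcal O(m_s)$, with its experimental error.

The sum rule also decides between the fits of Refs. [5] and [6].

Section II treats the states and their masses, and Sect. III the magnetic moments. Section IV gives the numbers, all evaluated by hand from the formulae shown. Section V summarizes.

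## II. Collective states and constraints from the masses

The collective Hamiltonian is [5,12]

$$H=M+\frac{J(J+1)}{2I_1}+\frac1{2I_2}\sum_{p=4}^7J_p^2+\alpha D_{88}+\beta Y+\frac{\gamma}{\sqrt3}D_{8i}J_i+H^{(2)}. \tag{1}$$

Here $D_{ab}=\frac12{\rm Tr}(R^\dagger\lambda_aR\lambda_b)$ and $J_8=-\sqrt3/2$. The flavor generators are $T_a=-D_{ab}J_b$.

We call a term *static* if it contains no generator. As in Refs. [5,6,13], the only nonstatic terms kept are those displayed in Eqs. (1) and (12). Static terms are unrestricted, and $H^{(2)}$ is the most general one of order $m_s^2$.

Following Ref. [8], write $R=Ae^{i\nu\lambda_5}B$ with $A,B\in U(2)$, and put $x=\sin^2\nu$. The Haar measure reduces to $x\,dx$ on $[0,1]$. At $R=e^{i\nu\lambda_5}$, with $i,j=1,2,3$,

$$\begin{gathered}D_{ij}={\rm diag}\left(\cos\nu,\cos\nu,1-\tfrac x2\right),\qquad D_{i8}=D_{8i}=-\tfrac{\sqrt3}2x\,\delta_{i3},\qquad D_{88}=1-\tfrac32x,\\ D_{16}=-D_{27}=\sin\nu,\qquad D_{34}=D_{84}/\sqrt3=\sin\nu\cos\nu .\end{gathered}\tag{2}$$

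An isospin multiplet is determined by its values at these points. Let $\Phi(x)$ be the column of the conjugated values, labelled by $t=T_3$ and $m=J_3$. The generators $T_i$ and $J_i$ act on $\Phi$ as spin matrices.

Since ${\rm diag}(1,-2,1)$ commutes with $\lambda_5$, only components with $t+m=\bar t\equiv(Y-1)/2$ survive. For $J=1/2$ there are at most two, $\psi_\pm$ with $m=\pm\frac12$. We choose their phases so that

$$\tau\equiv T_1J_1+T_2J_2=-\frac r2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r^2=\left(T+\tfrac12\right)^2-\bar t^{\,2}.$$

The generator $J_5$ shifts $\nu$. Solving $T_i=-D_{ib}J_b$ for the other three, we get

$$J_4\to-\frac{L}{\sin\nu\cos\nu},\qquad J_5\to\frac i2\partial_\nu,\qquad J_6\to-\frac{A_1}{\sin\nu},\qquad J_7\to\frac{A_2}{\sin\nu}, \tag{3}$$

where $L=t+(1-x/2)m+3x/4$ and $A_k=T_k+\cos\nu\,J_k$.

A static term of order $m_s^n$ in $H$ is a $U(2)$-invariant polynomial of degree $n$ in $D_{8a}$, hence a polynomial of degree $n$ in $x$. After a redefinition of $M$ and $\alpha$, the term $H^{(2)}$ therefore brings in a single coupling $k$. With $\epsilon=1/(2I_2)$,

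$$H={\rm const}+\beta Y+\epsilon(K+V),\qquad V=gx+\tfrac h2y+k\,u, \tag{4}$$

$$g=-3\alpha I_2,\qquad h=-\gamma I_2,\qquad y=2mx,\qquad u=x^2-\tfrac65x+\tfrac3{10}.$$

For $K=\sum_pJ_p^2-\frac32$ and normalized $\Phi$, Eq. (3) gives

$$\langle K\rangle+\tfrac32=\int_0^1\! x\,dx\left\{x(1-x)|\Phi'|^2+\Phi^\dagger\!\left[\frac{L^2}{x(1-x)}+\frac{T(T+1)-t^2+\frac{1-x}2+2\tau\cos\nu}{x}\right]\!\Phi\right\}. \tag{5}$$

The eigenvalues of $K$ are $0,3,5,9$ for $8,\overline{10},27,\overline{35}$. Table I lists the eigenfunctions we need. In the one-component channels they are Jacobi polynomials. For $N$ ($n=1$) and $\Sigma$ ($n=2$) they can be checked with the Euler–Lagrange form of Eq. (5):

$$\begin{aligned}(Kf)_+&=-x(1-x)f_+''-(n+1-4x)f_+'-(1-x)(f_--f_+)/x,\\ (Kf)_-&=-x(1-x)f_-''-(n+1-5x)f_-'+n(f_--f_+)/x .\end{aligned}\tag{6}$$

**Table I.** Unnormalized eigenfunctions of $K$. Pairs denote $(f_+,f_-)$. The $\overline{35}$ partner of $\Theta^+$ has $f_+=1-2x$.

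| | $\psi_+$ | $\psi_-$ | $8$ | $\overline{10}$ | $27$ |
|---|---|---|---|---|---|
| $N$ | $\cos\nu\,f_+$ | $\cos^2\nu\,f_-$ | $(1,1)$ | $(1-3x,\,1)$ | $(3-5x,\,3-10x)$ |
| $\Sigma$ | $\sin\nu\,f_+$ | $\sin\nu\cos\nu\,f_-/\sqrt2$ | $(1,1)$ | $(2-3x,\,2)$ | $(4-5x,\,4-10x)$ |
| $\Lambda$ | 0 | $\sin\nu\cos\nu\,f_-$ | $1$ | – | $3-5x$ |
| $\Xi$ | 0 | $x\,f_-$ | $1$ | – | $4-5x$ |
| $\Theta^+$ | $\sin\nu\cos^2\nu\,f_+$ | 0 | – | $1$ | – |
| $\Xi_{3/2}$ | $\sqrt3\,x\cos\nu\,f_+$ | $x\,f_-$ | – | $(1,1)$ | $(1,\,1-2x)$ |

Label the normalized $8,\overline{10},27$ states by $0,1,2$. Their matrix elements are integrals of polynomials. They are given in Table II and by

$$(x,y,z)_{01}=C_1\left(-\tfrac1{15},-\tfrac15,\tfrac3{10}\right),\qquad (x,y,z)_{02}=C_2\left(-\tfrac1{15},\tfrac1{15},-\tfrac16\right). \tag{7}$$

The operators $z$ and $\eta$ are defined in Eq. (14) below.

**Table II.** Matrix elements in the octet channels.

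| | $N$ | $\Lambda$ | $\Sigma$ | $\Xi$ |
|---|---|---|---|---|
| $C_1,\ C_2$ | $\sqrt5,\ \sqrt6$ | $0,\ 3$ | $\sqrt5,\ 2$ | $0,\ \sqrt6$ |
| $x_{00},x_{11},x_{22}$ | $\frac7{15},\frac7{12},\frac{141}{280}$ | $\frac35,\text{–},\frac{19}{35}$ | $\frac{11}{15},\frac23,\frac{89}{140}$ | $\frac45,\text{–},\frac{22}{35}$ |
| $y_{00},y_{11},y_{22}$ | $\frac15,\frac14,-\frac{71}{280}$ | $-\frac35,\text{–},-\frac{19}{35}$ | $\frac35,0,-\frac{19}{140}$ | $-\frac45,\text{–},-\frac{22}{35}$ |
| $z_{00},z_{11},z_{22}$ | $0,-\frac34,\frac{11}{56}$ | $0,\text{–},-\frac17$ | $0,0,-\frac1{28}$ | $0,\text{–},-\frac37$ |
| $(x,y,z)_{12}$ | $\frac{\sqrt{30}}{120}(-1,7,2)$ | – | $\frac{\sqrt5}{30}(-1,7,2)$ | – |
| $u_{00},\frac{u_{01}}{C_1},\frac{u_{02}}{C_2}$ | $\frac1{150},\frac1{75},\frac{19}{1050}$ | $-\frac1{50},\text{–},\frac2{525}$ | $-\frac1{450},-\frac2{225},-\frac1{175}$ | $\frac1{150},\text{–},-\frac8{525}$ |
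| $\eta_{00},\frac{\eta_{01}}{C_1},\frac{\eta_{02}}{C_2}$ | $-\frac2{75},\frac2{75},-\frac{13}{525}$ | $\frac2{25},\text{–},\frac4{175}$ | $\frac2{225},-\frac4{225},-\frac6{175}$ | $-\frac2{75},\text{–},\frac{22}{525}$ |

The first-order admixtures in an octet baryon are $C_nc_n$, where

$$c_1=\frac{2g+3h}{90},\qquad c_2=\frac{2g-h}{150}.$$

These are the coefficients $c_{\overline{10}}$ and $c_{27}$ of Ref. [5]. Through second order the admixtures are

$$a_n=C_nc_n-\frac1{K_n}\Big[k\,u_{0n}+\sum_{l=1,2}(V_{nl}-V_{00}\delta_{nl})\,C_lc_l\Big],\qquad K_1=3,\quad K_2=5, \tag{8}$$

with $k$ omitted from $V$ inside the sum.

The octet eigenvalues of $K+V$ are $V_{00}-3C_1^2c_1^2-5C_2^2c_2^2$ to this order. In the $\Theta^+$ channel $V=Gx+ku$, with $G=g+h/2=\frac{45}2c_1+\frac{75}2c_2$. There $x$ has mean $1/2$ and variance $1/28$, and the gap is 6. The eigenvalue is therefore $3+G/2-k/70-G^2/168$.

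Eliminating the constant and $\beta$, and denoting the mean octet mass by $\bar M$, we obtain

$$\begin{aligned}\tfrac25(3M_\Sigma-M_\Lambda-M_N-M_\Xi)&=\epsilon\left[15(c_1-c_2)-12c_1^2+18c_2^2\right],\\ 2M_N+2M_\Xi-3M_\Lambda-M_\Sigma&=\epsilon\left[\tfrac4{45}k-15c_1^2+35c_2^2\right],\\ M_\Theta-\bar M+M_\Xi-M_N&=\epsilon\left[3-\tfrac{15}4c_1+\tfrac{75}4c_2-\tfrac k{70}-\tfrac{G^2}{168}+\tfrac{195c_1^2+225c_2^2}8\right].\end{aligned}\tag{9}$$

The left-hand sides are $82.63$, $-25.80$ and $768.17$ MeV. The violation of the Gell-Mann–Okubo relation thus fixes the new coupling $k$.

One parameter remains free, as at first order. We label it as in Ref. [5]:

$$8.6\,\Sigma_{\pi N}\equiv-(\alpha+\beta)=\tfrac12(M_\Xi-M_N)+\tfrac\epsilon2\left(G-15c_1^2\right). \tag{10}$$

Beyond leading order this is a definition. It can be traded for an observable,

$$M_{\Xi_{3/2}}-M_\Theta=\tfrac32(M_\Xi-M_N)+\epsilon\left[\tfrac{45}8c_1-\tfrac{225}8c_2-\tfrac{45}2c_1^2+\tfrac k{105}-3d_{27}^2+\tfrac9{28}d_{\overline{35}}^2\right], \tag{11}$$

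where $d_{27}=(125c_2-45c_1)/16$ and $d_{\overline{35}}=G/12$ are the antidecuplet mixing coefficients of Ref. [5].

## III. Magnetic moments beyond first order

### A. Exact expressions

The magnetic moment operator is $\hat\mu=\frac12(O_{33}+O_{83}/\sqrt3)$, where [5,13]

$$\begin{aligned}O_{aj}={}&w_1D_{aj}+w_2X_{aj}+\frac{w_3}{\sqrt3}D_{a8}J_j+\frac{w_4}{\sqrt3}d_{pqj}D_{ap}D_{8q}\\&+(w_5+w_6)D_{aj}D_{88}+(w_5-w_6)D_{a8}D_{8j},\end{aligned}\tag{12}$$

and $X_{aj}=d_{pqj}D_{ap}J_q$ with $p,q=4,\dots,7$. The coefficients $w_{4,5,6}$ are $\mathcal O(m_s)$.

Write $\mu=\mu^S+T_3\,\mu^V$. The projection theorem for spin and isospin gives

$$12\mu^S=\frac4{\sqrt3}\langle J_jO_{8j}\rangle,\qquad 3T(T+1)\,\mu^V=\langle T_iJ_jO_{ij}\rangle .$$

Both operators on the right are invariant, so they can be evaluated at $R=e^{i\nu\lambda_5}$. There Eq. (2) gives

$$d_{pqj}D_{ip}D_{8q}=\tfrac{\sqrt3}2x\,{\rm diag}(\cos\nu,\cos\nu,1-x),\qquad d_{pqj}D_{8p}D_{8q}=\tfrac32x(1-x)\,\delta_{j3}.$$

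With Eq. (3) we also have, for $k=1,2$,

$$\begin{gathered}X_{33}\to-\tfrac12L,\qquad X_{3k}\to-\tfrac12\cos\nu\,A_k,\qquad X_{k3}\to\tfrac12A_k,\qquad X_{8j}=\sqrt3X_{3j},\\ X_{11}=X_{22}\to-\frac L{2\cos\nu},\qquad X_{12}=-X_{21}\to\frac i4\sin\nu\,\partial_\nu .\end{gathered}\tag{13}$$

In particular $J_jX_{8j}\to-\frac{\sqrt3}2\left[Lm+\tau\cos\nu+\frac12(1-x)\right]$ contains no derivative. Collecting the terms, we find

$$\boxed{\,12\mu^S=-p\langle y\rangle-b\langle\eta\rangle+w_3\left\langle1-\tfrac32x\right\rangle+w_2\langle z\rangle\,} \tag{14}$$

with

$$\eta=y\left(x-\tfrac45\right),\qquad z=\begin{pmatrix}-1-\bar t&r\cos\nu\\ r\cos\nu&\bar t-1+\frac52x\end{pmatrix},$$

$$p=w_1-\tfrac12w_2-\tfrac15(w_4+2w_5),\qquad b=w_4-3w_5 .$$

For the isovector part put $\omega=w_1+w_5+w_6$ and $\lambda=(b-3w_6)/2$. Then

$$\begin{aligned}3T(T+1)\,\mu^V={}&\omega\left\langle\left(1-\tfrac x2\right)tm+\tau\cos\nu\right\rangle+\lambda\langle x(tm+\tau\cos\nu)\rangle\\&-\tfrac b2\langle x^2tm\rangle-\tfrac38w_3\langle xt\rangle+w_2\mathcal X .\end{aligned}\tag{15}$$

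Here $\mathcal X={\rm Re}\int x\,dx\,(X_{ij}\Phi)^\dagger T_iJ_j\Phi$. For real $\psi_\pm$, Eq. (13) turns it into

$$\begin{aligned}\mathcal X={}&\left\langle\tfrac m2\left[T(T+1)-t^2-Lt\right]-\tfrac t4(1-x)-\tau\,\frac{(2-x)\bar t+\frac34x}{2\cos\nu}\right\rangle\\&+\frac r4\int_0^1x^2\cos\nu\,(\psi_+'\psi_--\psi_+\psi_-')\,dx .\end{aligned}\tag{16}$$

No property of the Hamiltonian has been used beyond conservation of spin, isospin and hypercharge. Equations (14)–(16) are therefore exact for the operator (12) at any strength of the mixing.

For $\Theta^+$ only $\psi_+$ is present, so that $y=x$ and $z=-3/2$. Hence

$$\mu_{\Theta^+}=\langle P(x)\rangle,\qquad P(x)=-\frac{w_2}8+\frac1{12}\left[w_3\left(1-\tfrac32x\right)-px-bx\left(x-\tfrac45\right)\right]. \tag{17}$$

The average is taken with a probability measure on $[0,1]$, and therefore

$$\min_{[0,1]}P\le\mu_{\Theta^+}\le\max_{[0,1]}P .$$

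This holds for every symmetry-breaking Hamiltonian and every excited state in the channel. Wave functions concentrated near one point show that neither bound can be improved.

The three parameter sets of Ref. [5] give the intervals $[-1.24,-1.16]$, $[-0.84,-0.75]$ and $[-0.44,-0.29]$. Thus no resummation of the $\Theta^+$ wave function can change the results there by as much as $0.11$ n.m. What can change them is the determination of $w_2$.

To first order $\langle x\rangle=\frac12-G/84$, and to zeroth order $\langle\eta\rangle=-4/35$. Equation (17) then becomes

$$\mu_{\Theta^+}=-\frac{w_2}8-\frac p{24}+\frac{w_3}{48}+\frac b{105}+\frac G{1008}\left(p+\tfrac32w_3\right)+\mathcal O(m_s^2). \tag{18}$$

Expanded in the $w_i$, this reproduces the first row of the matrix $A^{\overline{10}}$ of Ref. [5].

### B. The octet at second order

Table II shows that $z_{00}=0$ for all four octet multiplets. At fixed $p$, the parameter $w_2$ thus reaches the octet only through mixing. To know it to $\mathcal O(m_s)$, as Eq. (18) requires, we need the octet moments to $\mathcal O(m_s^2)$.

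At that order new static terms appear in the operator. We now show that they bring no new parameter into the isoscalar octet moments.

An isoscalar static term of order $m_s^n$ is a $U(2)$-covariant vector of degree at most $n+1$ in $D_{8a}$. It therefore has the form $f(x)D_{8j}$ with $\deg f\le n$. For $n=2$, expand $f$ in the polynomials

$$1,\qquad x-\tfrac45,\qquad P_2=x^2-\tfrac{10}7x+\tfrac{10}{21},$$

which are orthogonal with weight $x^3$. The first two only redefine $p$ and $b$. The third adds a multiple of $\langle yP_2\rangle$, which at this order is needed in the unperturbed states.

By Table I, the densities $x^2(\psi_+^2-\psi_-^2)$ of $N,\Lambda,\Sigma,\Xi$ are proportional to

$$x^3(1-x),\qquad x^3(1-x),\qquad x^3(1+x),\qquad x^4 .$$

Each is $x^3$ times a linear function, so $\langle yP_2\rangle=0$. Equation (14) is thus the most general expression for these four moments through $\mathcal O(m_s^2)$.

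It remains to evaluate the averages. The operators $x,y,z$ are flavor octets and connect the octet only to the states $0,1,2$. Hence

$$\langle O\rangle=O_{00}+2\sum_na_nO_{0n}+\sum_{n,l}C_nc_n\,C_lc_l\,(O_{nl}-O_{00}\delta_{nl}),\qquad n,l=1,2. \tag{19}$$

For $\eta$ the first-order terms suffice, since $b=\mathcal O(m_s)$. The terms linear in $c_n$ and $k$ can be read from Eqs. (7), (8) and Table II. The quadratic terms are listed in Table III. For $\Lambda$ and $\Xi$ one has $y=-x$ and $z=\frac52(x-x_{00})$.

**Table III.** Quadratic terms of Eq. (19).

| | $x_N$ | $y_N$ | $z_N$ | $x_\Sigma$ | $y_\Sigma$ | $z_\Sigma$ | $x_\Lambda$ | $x_\Xi$ |
|---|---|---|---|---|---|---|---|---|
| $c_1^2$ | $\frac{29}{20}$ | $\frac{21}{20}$ | $-\frac92$ | $-\frac75$ | $-\frac{43}5$ | $9$ | 0 | 0 |
| $c_1c_2$ | $-\frac12$ | $\frac{23}2$ | $-13$ | $-\frac23$ | $\frac{46}3$ | $-\frac{52}3$ | 0 | 0 |
| $c_2^2$ | $-\frac{71}{420}$ | $-\frac{1493}{140}$ | $\frac{207}{14}$ | $-\frac{719}{315}$ | $-\frac{1277}{105}$ | $\frac{102}7$ | $-\frac{54}{35}$ | $-\frac{108}{35}$ |

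Now form the sum of the eight moments, $S=2\mu_N^S+\mu_\Lambda+3\mu_\Sigma^S+2\mu_\Xi^S$. With these weights $\eta_{00}$, $C_n\eta_{0n}$ and $C_nu_{0n}$ all sum to zero, so $b$ and $k$ drop out. We are left with

$$\boxed{\begin{aligned}12S={}&p\left[10c_1-6c_2+\tfrac{237}{10}c_1^2-69c_1c_2+\tfrac{501}{10}c_2^2\right]\\&+w_3\left[5c_1+9c_2+\tfrac{39}{20}c_1^2+\tfrac92c_1c_2+\tfrac{447}{20}c_2^2\right]\\&+w_2\left[15(c_1-c_2)+18c_1^2-78c_1c_2+54c_2^2\right]+\mathcal O(m_s^3).\end{aligned}} \tag{20}$$

At first order this reduces to the relation of Ref. [13].

Equation (20) and the equations (14) for $N,\Lambda,\Sigma$ form a linear system for $p,b,w_3,w_2$. At $m_s=0$ the last three equations are nonsingular in $p,b,w_3$ and do not contain $w_2$. The determinant is therefore a nonzero multiple of $c_1-c_2$, up to $\mathcal O(m_s^2)$. By Eq. (9), $c_1-c_2$ is nonzero and of order $m_s$.

An error of order $m_s^n$ in the equations consequently produces an error of order $m_s^{n-1}$ in $w_2$. A first-order fit leaves $w_2$, and with it every charged antidecuplet moment, uncertain at $\mathcal O(m_s)$. The present system fixes $w_2$ up to $\mathcal O(m_s^2)$, and $p,b,w_3$ up to $\mathcal O(m_s^3)$. This makes Eq. (18) complete.

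## IV. Results and discussion

The measured moments [14] give, in nuclear magnetons,

$$\mu_N^S=0.4399,\qquad\mu_\Lambda=-0.613(4),\qquad\mu_\Sigma^S=0.649(13),\qquad\mu_\Xi^S=-0.950(7),$$

and $S=0.313(43)$. We first solve Eqs. (9) and (10), and then the four equations (14). For $\Sigma_{\pi N}=60$ MeV the latter read, in the order $N,\Lambda,\Sigma,\Xi$,

$$\begin{pmatrix}-0.1057&0.0205&0.4247&0.0997\\0.5449&-0.0975&0.1826&-0.1377\\-0.4691&0.0154&0.0196&0.1653\\0.7634&0.0052&-0.1451&-0.0915\end{pmatrix}\begin{pmatrix}p\\b\\w_3\\w_2\end{pmatrix}=\begin{pmatrix}5.279\\-7.356\\7.788\\-11.404\end{pmatrix}.$$

Inserting the solution in Eq. (18) expresses the pentaquark moment through measured ones:

$$\mu_{\Theta^+}=\kappa_N\mu_N^S+\kappa_\Lambda\mu_\Lambda+\kappa_\Sigma\mu_\Sigma^S+\kappa_\Xi\mu_\Xi^S . \tag{21}$$

The results are collected in Table IV.

**Table IV.** Second-order analysis. Errors are experimental. The interval is that of Eq. (17) at the central parameters.

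| $\Sigma_{\pi N}$ [MeV] | 45 | 60 | 75 |
|---|---|---|---|
| $1/I_2$ [MeV] | 472.7 | 419.3 | 355.4 |
| $c_1$ | 0.04354 | 0.07069 | 0.10947 |
| $c_2$ | 0.01916 | 0.04260 | 0.07577 |
| $k$ | −1.053 | −1.256 | −1.872 |
| $M_{\Xi_{3/2}}$ [MeV] | 2028 | 1909 | 1757 |
| $p$ | −12.44 | −12.40 | −13.09 |
| $b$ | 1.89 | 3.29 | 8.02 |
| $w_3$ | 6.39 | 6.64 | 6.79 |
| $w_2$ | 14.7 ± 1.7 | 10.8 ± 1.7 | 6.5 ± 1.4 |
| $\kappa_N,\ \kappa_\Lambda$ | −3.66, −4.71 | 0.54, −4.26 | 5.38, −3.97 |
| $\kappa_\Sigma,\ \kappa_\Xi$ | −17.03, −9.05 | −17.53, −8.26 | −15.97, −5.79 |
| $\mu_{\Theta^+}$ | **−1.18(24)** | **−0.68(24)** | **−0.07(22)** |
| $[\min P,\max P]$ | [−1.31, −1.10] | [−0.80, −0.64] | [−0.25, −0.02] |
| $\mu_{\Theta^+}$ of Ref. [5] | −1.19 | −0.78 | −0.33 |

The negative sign is significant at 45 and 60 MeV, but not at 75 MeV. If the label (10) is identified with the measured $\Sigma_{\pi N}=59.1(3.5)$ MeV [15], interpolation gives

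$$\mu_{\Theta^+}=-0.71\pm0.24\pm0.13\ {\rm n.m.},$$

where the second error comes from $\Sigma_{\pi N}$. The first is almost entirely due to $\mu_{\Sigma^-}$, so a better measurement of that moment would directly sharpen the prediction.

The agreement with Ref. [5] at small $\Sigma_{\pi N}$ is partly accidental. The least-squares fit there has $S=0.24$ instead of $0.31$. This lowers $w_2$, as do the second-order terms.

The central values of Ref. [6] are $w_1=-13.51$, $w_2=4.15$, $w_3=8.54$, $c_1=0.0434$ and $c_2=0.0203$. In the first-order sum rule they give

$$S=\tfrac56c_1\left(w_1+w_2+\tfrac12w_3\right)-\tfrac12c_2\left(w_1+2w_2-\tfrac32w_3\right)=0.00 .$$

They thus miss the one combination of data that determines $w_2$ by seven times its experimental error. At nearly the same $c_{1,2}$ we find $w_2=14.7\pm1.7$. The positive $\mu_{\Theta^+}$ implied by that set is not supported by the octet data.

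The singlet operator of Ref. [16] gives for the strange magnetic moment of the nucleon

$$\mu_N^{(s)}=\tfrac16w_3-\mu_p-\mu_n-\tfrac16(w_5-w_6)\langle y\rangle_N .$$

In the small last term we use $w_5-w_6=-1.3$ [5] and omit the unknown second-order singlet operator. The three columns of Table IV then give $0.21(5)$, $0.25(4)$ and $0.27(3)$ n.m., in place of $0.39$ n.m. [5]. Lattice QCD finds a small negative value, about $-0.02$ n.m. [17]. The discrepancy is reduced but not removed.

Finally we turn to the case for which Ref. [5] questioned perturbation theory. We keep its Hamiltonian at $\Sigma_{\pi N}=75$ MeV, namely $g=4.840$, $h=-0.432$ and $k=0$, and do not expand in $V$. Instead we apply the Rayleigh–Ritz method to Eq. (4), with quadratic $f_\pm$ and $f_+(0)=f_-(0)$. This requires matrices of size at most five. The resulting states are given in Table V. They are variational approximations, and we claim no rigorous error bound for them.

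**Table V.** Ritz states $f_\pm=1-sx+s'x^2$, listed as $(s,s')$, and their averages.

| | $f_+$ | $f_-$ | $\langle x\rangle$ | $\langle y\rangle$ | $\langle\eta\rangle$ | $\langle z\rangle$ |
|---|---|---|---|---|---|---|
| $N$ | 0.9982, 0.3162 | 0.8819, 0.2588 | 0.3646 | 0.1020 | −0.0208 | 0.0939 |
| $\Lambda$ | – | 0.8892, 0.2554 | 0.5153 | −0.5153 | 0.1050 | −0.2118 |
| $\Sigma$ | 1.0207, 0.3116 | 0.8842, 0.2447 | 0.6126 | 0.4274 | −0.0258 | 0.2082 |
| $\Xi$ | – | 0.8958, 0.2484 | 0.7302 | −0.7302 | 0.0140 | −0.1744 |
| $\Theta^+$ | 0.706, 0.174 | – | 0.446 | 0.446 | −0.123 | −1.5 |
| $N_{\overline{10}}$ | 4.195, 1.946 | 1.105, 0.307 | 0.567 | 0.399 | −0.001 | −0.915 |
| $\Sigma_{\overline{10}}$ | 2.245, 0.898 | 1.048, 0.282 | 0.666 | 0.344 | 0.067 | −0.211 |
| $\Xi_{3/2}$ | 0.691, 0.153 | 1.074, 0.336 | 0.648 | 0.110 | −0.038 | 0.818 |

With Eqs. (14)–(16), the four isoscalar moments together with $\mu_p-\mu_n$ and $\mu_{\Sigma^+}-\mu_{\Sigma^-}$ give

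$$(w_1,\dots,w_6)=(-11.49,\ 7.73,\ 6.87,\ -5.10,\ -3.96,\ -1.92).$$

The unused combination $(\mu_{\Xi^0}-\mu_{\Xi^-})/2$ comes out as $-0.36$, against the measured $-0.30$. The antidecuplet moments are listed in Table VI.

**Table VI.** Antidecuplet moments in n.m. for the Hamiltonian of Ref. [5] at $\Sigma_{\pi N}=75$ MeV. Each row uses its own fit of the $w_i$.

| | $\Theta^+$ | $p^*$ | $n^*$ | $\Sigma^+_{\overline{10}}$ | $\Sigma^0_{\overline{10}}$ | $\Sigma^-_{\overline{10}}$ | $\Xi^+$ | $\Xi^0$ | $\Xi^-$ | $\Xi^{--}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| first order [5] | −0.33 | 0.28 | −0.43 | 0.90 | 0.36 | −0.19 | 1.51 | 1.14 | 0.77 | 0.39 |
| unexpanded | −0.23 | 0.25 | −0.41 | 0.75 | 0.19 | −0.37 | 1.34 | 0.90 | 0.46 | 0.02 |

The overall pattern survives, but the shifts reach $0.37$ n.m., and the moment of $\Xi^{--}$ practically vanishes.

This calculation also tests our expansion. For the same Hamiltonian, the second-order formulae give $w_2=7.3$ and $\mu_{\Theta^+}=-0.18$, against $7.7$ and $-0.23$ without expansion. The truncation effect is thus about $0.05$ n.m. at a mixing stronger than that of the 60 MeV column of Table IV.

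## V. Conclusion and summary

We have expressed the magnetic moments of the spin-1/2 baryons as one-dimensional integrals valid at any strength of the representation mixing. For $\Theta^+$ the integral is the average of a quadratic polynomial. Its own wave function then matters little, and the moment is governed by $w_2$.

Determining $w_2$ consistently requires the octet at second order. We have shown that the isoscalar sector closes at that order: the new operator terms drop out, and the new term in the Hamiltonian is fixed by the Gell-Mann–Okubo violation. For the measured sigma term the result is $\mu_{\Theta^+}=-0.7\pm0.3$ n.m. Its sign is opposite to that of the quark-model values compiled in Ref. [5] and of the value implied by Ref. [6].

These conclusions rest on the rigid rotor and on the truncation stated in Sect. II. Terms in $\hat\mu$ that are linear in both $m_s$ and the angular velocity are omitted here, as in the earlier fits. By Eq. (21), a flavor-singlet contribution $\delta S$ from them would move $\mu_{\Theta^+}$ by about $4\,\delta S$. The quoted errors do not include this effect, and the remaining conflict with the lattice value of $\mu_N^{(s)}$ shows that errors of the model itself can be sizable.
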